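\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A sum rule for orthogonal polynomials associated with perturbed Coulomb wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
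\maketitle

\begin{abstract}
\noindent A theorem of Killip--Simon type is proved for compact Jacobi matrices. The role of the free matrix is played by the matrix $J_L$ whose eigenvalues are the reciprocal zeros of the regular Coulomb wave function. The matrix of the Lommel polynomials is a particular case. Three nonnegative quantities are shown to be equal: a sum over the recurrence coefficients, a logarithmic energy of the measure of orthogonality, and a weighted $L^2$ norm of a perturbation of the Coulomb wave equation. As a consequence, explicit conditions on the recurrence coefficients are shown to be necessary and sufficient for explicit conditions on the nodes and weights of the measure. The inverse spectral problem for the perturbed equation is solved as well, in a dilation invariant class of potentials.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification}: 42C05, 47B36, 33C47, 34A55

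\section{Introduction}

In \cite{SS}, \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek determined the measure of orthogonality for the polynomials generated by the Jacobi matrix
\begin{equation}\label{eq:J}
J=\begin{pmatrix}\lambda_1&w_1\\ w_1&\lambda_2&w_2\\ &\ddots&\ddots&\ddots\end{pmatrix}
\end{equation}
in the case when its entries are
\[
\lambda_n^0=\frac{-\eta}{(L+n)(L+n+1)}\,,\qquad
w_n^0=\sqrt{\frac{1+\eta^2/(L+n+1)^2}{(2L+2n+1)(2L+2n+3)}}\,.
\]
This particular matrix is denoted by $J_L$. It is compact, and Ikebe \cite{Ikebe} had found that its eigenvalues are the reciprocals of the nonzero roots $\rho_k^0$ of the regular Coulomb wave function $F_L(\eta,\cdot)$. Up to normalization, the measure is
\begin{equation}\label{eq:mu0}
\mu^0=\sum_k(\rho_k^0)^{-2}\,\delta_{1/\rho_k^0}.
\end{equation}
For $\eta=0$ one recovers the Lommel polynomials and the zeros of Bessel functions. Related polynomials occur in \cite{Wimp}, and the subject was taken further in \cite{BS,Chung}.

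Behind this example stands the general problem, also discussed in \cite{SS}, of reading off the measure from the recurrence coefficients. For compact matrices, summability conditions are known to imply that the measure is carried by the origin and the reciprocal zeros of an entire function \cite{DPW,SS}. Much more is known in the presence of absolutely continuous spectrum. Szeg\H{o}'s theorem, the Killip--Simon theorem \cite{KS} and its periodic and finite gap versions \cite{DKS,Yud} give conditions on the coefficients which are \emph{equivalent} to conditions on the measure. They rest on sum rules, i.e. on identities between nonnegative quantities. We are not aware of any such sum rule for compact Jacobi matrices.

The aim of this paper is to establish one, with $J_L$ as the reference matrix. Let $L>-1$, $\eta\in\R$ and
\[
G(x):=x-1-\ln x\geq0 .
\]
We consider three kinds of data. The first is a pair of sequences $g_n>0$, $t_n\in\R$, which parametrize $J$ by (\ref{eq:param}) below. The second is a measure $\sum_k\gamma_k\rho_k^{-2}\delta_{1/\rho_k}$. The third is an equation
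\begin{equation}\label{eq:wave}
-\psi''+(p'+p^2+2\rho q)\psi=\rho^2\psi,\qquad 0<r\leq1,
\end{equation}
which is solved by $F_L(\eta,\rho r)$ if $p=(L+1)/r$ and $q=\eta/r$. Our main result (Theorems~\ref{thm:sum} and~\ref{thm:wave}) is the identity
\begin{align}
&\sum_{n=1}^\infty\Big[g_n^0\,G\Big(\frac{g_n}{g_n^0}\Big)+B_n(t_n)\Big]\nonumber\\
&\qquad=\sum_kG(\gamma_k)+\sum_{j\neq k}G\Big(\frac{\rho_j-\rho_k}{\rho_j^0-\rho_k^0}\Big)+2(L+1)\sum_kG\Big(\frac{\rho_k}{\rho_k^0}\Big)\label{eq:main}\\
&\qquad=\int_0^1\Big[\Big(p-\frac{L+1}{r}\Big)^2+\Big(q-\frac{\eta}{r}\Big)^2\Big]r\,\dd r.\nonumber
\end{align}
Here $g_n^0=2L+2n+1$, and the functions $B_n\geq0$ are elementary. Moreover, the data of each kind for which the respective expression is finite are in one-to-one correspondence with those of the other two kinds. Formula (\ref{eq:mu0}) is the case in which all three expressions vanish.

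Two characterizations follow. Theorem~\ref{thm:gem}, valid for all real $L$ and $\eta$, states explicit conditions on $w_n$, $\lambda_n$ which hold if and only if the weights $\gamma_k$ are an $\ell^2$ perturbation of a constant and the nodes $\rho_k$ are a discrete $H^{1/2}$ perturbation of $\pi k+(\pi L/2)\sgn k+\eta\ln|k|$. Corollary~\ref{cor:inverse} describes all spectral data of (\ref{eq:wave}) for perturbations in $L^2(r\,\dd r)$. Inverse problems of this kind have been studied for the regular equation (\ref{eq:wave}) in \cite{HP}, and for radial Dirac operators in \cite{Serier,AHM}, see also \cite{GGHN}. The perturbations there belong to unweighted Lebesgue spaces, whereas ours need not be integrable at the origin.

Several ideas are borrowed. The use of positivity and semicontinuity goes back to \cite{KS}. Gamboa, Nagel and Rouault \cite{GNR1,GNR2} showed that sum rules can be found by writing a random matrix ensemble in two systems of coordinates. In this spirit, the function $\Phi$ of Section~\ref{sec:finite} is the energy of the circular Jacobi ensemble \cite{BNR}. We keep its charge fixed and pass to the microscopic scale, whereas the limit in \cite{GNR2} is macroscopic and has a continuous reference measure. The last line of (\ref{eq:main}) is suggested by the Dirac operators of \cite{VV,LV}. No probability is used in the proofs.

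\section{Preliminaries and some auxiliary facts}

\subsection{A parametrization of Jacobi matrices}

Throughout, $\mu$ is a finite positive measure on $\R$ with compact support. The support is infinite unless stated otherwise. Let $J$ be its Jacobi matrix and put $w_0:=\mu(\R)^{1/2}$. The correspondence between $\mu$ and $(w_0,J)$ is one-to-one \cite{Chihara}. The entries are continuous functions of the moments. Hence they converge if the measures converge weakly with supports in a fixed bounded set.

Let $J^{(n)}$ be obtained from $J$ by deleting the first $n-1$ rows and columns, and put $f_n(x):=w_{n-1}^2\langle e_1,(J^{(n)}-x)^{-1}e_1\rangle$. Then
\begin{equation}\label{eq:cf}
f_1(x)=\int_\R\frac{\dd\mu(s)}{s-x}\,,\qquad f_n(x)=\frac{w_{n-1}^2}{\lambda_n-x-f_{n+1}(x)}\,.
\end{equation}

By a \emph{pair} $(g,t)$ we mean two sequences $g_n>0$, $t_n\in\R$, $n\in\N$. We put $g_0:=1$, and say that $\mu$ \emph{comes from} the pair if
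\begin{equation}\label{eq:param}
w_{n-1}^2=\frac{1+t_n^2}{g_{n-1}g_n}\,,\qquad \lambda_n=-\frac{t_n+t_{n+1}}{g_n}\,,\qquad n\in\N .
\end{equation}
This is essentially Kac's description of Jacobi matrices by canonical systems \cite{Kac}. We also use the angles $\varphi_n:=\pi/2+\arctan t_n$, for which $\cot\varphi_n=-t_n$.

The maps $T_n(\zeta):=w_{n-1}^2/(\lambda_n-\zeta)$, $n\geq2$, are isometries of the upper half-plane with its hyperbolic distance $d$. For a pair satisfying (\ref{eq:param}), the points
\begin{equation}\label{eq:orbit}
\zeta_n:=\frac{i-t_{n+1}}{g_n}\quad\text{obey}\quad T_n(\zeta_n)=\zeta_{n-1},\qquad n\geq2 .
\end{equation}
Conversely, let $\{\zeta_n\}_{n\geq1}$ be any orbit of these maps in the upper half-plane. Then (\ref{eq:orbit}) and $t_1:=-g_1\lambda_1-t_2$ define a pair which yields the matrix $J$. To see this, take real and imaginary parts in $\lambda_n-\zeta_n=w_{n-1}^2/\zeta_{n-1}$.

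Call a pair \emph{admissible} if $g_n/(2n)\to1$ and $t_n\to0$. Write $\Z_*:=\Z\setminus\{0\}$.

\begin{lemma}\label{lem:adm}
An admissible pair yields a compact matrix $J$ for which $0$ is not an eigenvalue, and the measure has the form
\begin{equation}\label{eq:form}
\mu=\sum_{k\in\Z_*}\frac{\gamma_k}{\rho_k^{\,2}}\,\delta_{1/\rho_k},\qquad
\gamma_k>0,\quad \dots<\rho_{-2}<\rho_{-1}<0<\rho_1<\rho_2<\dots .
\end{equation}
Distinct admissible pairs yield distinct matrices.
\end{lemma}

\begin{proof}
Compactness is clear. For large $n$ one has $\lambda_n\lambda_{n+1}<w_n^2$, so the $2\times2$ diagonal blocks of $J$ are indefinite. Taking nonadjacent blocks, one sees that $J$ has infinitely many eigenvalues of either sign.

With $u_n=\sqrt{g_n}\,v_n$, the equation $(Ju)_n=0$ reads, for $n\geq2$,
\[
\frac{v_{n-1}}{\sin\varphi_n}+(\cot\varphi_n+\cot\varphi_{n+1})v_n+\frac{v_{n+1}}{\sin\varphi_{n+1}}=0 .
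\]
Its real solutions are $v_n=c\,(-1)^n\sin(\alpha+\varphi_1+\dots+\varphi_n)$. Since $\varphi_n\to\pi/2$, we have $v_n^2+v_{n+1}^2\to c^2$. So $u\in\ell^2$ only if $c=0$, and (\ref{eq:form}) follows.

Finally, let two admissible pairs yield the same $J$. By (\ref{eq:orbit}), the distance $d(\zeta_n,\zeta_n')$ of their orbits does not depend on $n$. By admissibility it tends to $0$. Hence the orbits coincide, and so do the pairs.
\end{proof}

\subsection{The Coulomb matrix and two functionals}

Let $L>-1$ and $\eta\in\R$. The matrix $J_L$ is given by the admissible pair
\[
g_n^0=2L+2n+1,\qquad t_n^0=\frac{\eta}{L+n}\,.
\]
Its nodes $\rho_k^0$ are the zeros of $\phi_L(\eta,\rho)=\mathrm{const}\cdot\rho^{-L-1}F_L(\eta,\rho)$, and its weights are $\gamma_k^0=1$, see \cite[Section 5]{SS}. One has
\begin{equation}\label{eq:zeros}
\rho_k^0=\pi k+\frac{\pi L}{2}\sgn k+\eta\ln(2\pi|k|)-\arg\Gamma(L+1+i\eta)+O\Big(\frac{\ln|k|}{|k|}\Big).
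\end{equation}
This follows from the large $\rho$ asymptotics of $F_L$ and its derivative \cite[\S14.5]{AS}, which are locally uniform in $\eta$, and from $\phi_L(\eta,-\rho)=\phi_L(-\eta,\rho)$. The numbering is fixed for $\eta=0$ by McMahon's formula, and for other $\eta$ by continuity. We put $\rho_0=\rho_0^0:=0$. Then $|\rho_j^0-\rho_k^0|$ is comparable to $|j-k|$ for $j,k\in\Z$.

Define
\begin{gather*}
B_n(t):=(L+n)\ln\frac{1+t^2}{1+(t_n^0)^2}-2\eta\,(\arctan t-\arctan t_n^0),\\
\cC(g,t):=\sum_{n=1}^\infty\big[g_n^0\,G(g_n/g_n^0)+B_n(t_n)\big].
\end{gather*}
Since $B_n'(t)=2(L+n)(t-t_n^0)/(1+t^2)$, the function $B_n$ is nonnegative and tends to infinity with $|t|$. It is comparable to $n(t-t_n^0)^2$ for $|t-t_n^0|\leq1$, uniformly in $n$. Consequently,
\begin{equation}\label{eq:Cfinite}
\cC(g,t)<\infty\iff\sum_{n=1}^\infty n\big[(g_n^0/g_n-1)^2+(t_n-t_n^0)^2\big]<\infty ,
\end{equation}
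and such a pair is admissible.

Put $\omega_0:=L+1$ and $\omega_k:=1$ for $k\neq0$. For a measure of the form (\ref{eq:form}) let
\[
\cE(\mu):=\sum_{k\in\Z_*}G(\gamma_k)+2\sum_{\substack{j,k\in\Z\\ j<k}}\omega_j\omega_k\,G\Big(\frac{\rho_k-\rho_j}{\rho_k^0-\rho_j^0}\Big).
\]
This is the middle line of (\ref{eq:main}). For all other measures let $\cE(\mu):=\infty$.

\section{Measures with finite support}\label{sec:finite}

Any measure with exactly $N$ atoms can be written uniquely as
\begin{equation}\label{eq:muN}
\mu=\sum_{k=1}^N\frac{\gamma_k}{(N\sin\theta_k)^2}\,\delta_{x_k},\qquad x_k=\frac{\cot\theta_k}{N}\,,\quad0<\theta_1<\dots<\theta_N<\pi .
\end{equation}
Its Jacobi matrix has size $N$, and (\ref{eq:cf}) holds with $f_{N+1}=0$. Define $S_n>0$ and $t_n\in\R$ by $Nf_n(i/N)=S_n(i-t_n)$, and put $S_{N+1}:=0$. Then (\ref{eq:cf}) at $x=i/N$ is equivalent to
\begin{equation}\label{eq:paramN}
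N^2w_{n-1}^2=S_n(1+S_{n+1})(1+t_n^2),\qquad
N\lambda_n=-(1+S_{n+1})t_n-S_{n+1}t_{n+1}.
\end{equation}
Thus $(S,t)\in(0,\infty)^N\times\R^N$ are global coordinates on the set of measures (\ref{eq:muN}). We write
\begin{equation}\label{eq:Sg}
S_{n+1}=\frac{N-n}{g_n}\,,\qquad0\leq n\leq N-1 .
\end{equation}
In this section $g_0>0$ is a free parameter.

Let $\theta_k^0$ be the angles of the measure $\mu_N^0$ with $g_0=1$, $g_n=g_n^0$ and $t_n=t_n^0$. Put $\theta_0=\theta_0^0:=0$ and, for $a,b\in(0,\pi)$ and $g,l>0$,
\begin{align*}
D(a,b)&:=\ln\frac{\sin b}{\sin a}+(a-b)\cot b=\int_b^a\frac{a-s}{\sin^2s}\,\dd s,\\
A_{n,l}(g)&:=(l+g_n^0)\ln\frac{l+g}{l+g_n^0}-g_n^0\ln\frac{g}{g_n^0}=\int_{g_n^0}^g\frac{l}{l+s}\,\frac{s-g_n^0}{s}\,\dd s .
\end{align*}
Both functions are nonnegative. Moreover, $A_{n,l}(g)$ tends to infinity as $g\to0$ or $g\to\infty$, and it increases to $g_n^0G(g/g_n^0)$ as $l\to\infty$.

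\begin{proposition}\label{prop:finite}
The weights $\gamma_k$ of $\mu_N^0$ are all equal to $1$. For every measure (\ref{eq:muN}) one has $\cC_N=\cE_N$, where
\begin{align*}
\cC_N&:=N\,G(1/g_0)+\sum_{n=1}^{N-1}A_{n,N-n}(g_n)+\sum_{n=1}^NB_n(t_n),\\
\cE_N&:=\sum_{k=1}^NG(\gamma_k)+2\sum_{0\leq j<k\leq N}\omega_j\omega_k\,D(\theta_k-\theta_j,\theta_k^0-\theta_j^0).
\end{align*}
\end{proposition}

\begin{proof}
Taking the imaginary part of $f_1(i/N)$ gives $\sum_k\gamma_k=S_1$. Next,
\[
\prod_{k=1}^N\Big(x_k-\frac iN\Big)=\det\Big(J-\frac iN\Big)=\prod_{n=1}^N\Big(\lambda_n-\frac iN-f_{n+1}\Big(\frac iN\Big)\Big).
\]
By (\ref{eq:paramN}), the last factors equal $(1+S_{n+1})(\cot\varphi_n-i)/N$. Comparing moduli and arguments we get
\begin{equation}\label{eq:det}
\prod_{k=1}^N\sin\theta_k=\prod_{n=1}^N\frac{\sin\varphi_n}{1+S_{n+1}}\,,\qquad\sum_{k=1}^N\theta_k=\sum_{n=1}^N\varphi_n .
\end{equation}
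The second equality holds at first modulo $2\pi$. It is exact by continuity, since for $t=0$ the spectrum is symmetric and both sides equal $N\pi/2$.

The Hankel determinant of order $N$ of the moments has two standard expressions,
\[
\prod_{k=1}^N\frac{\gamma_k}{(N\sin\theta_k)^2}\prod_{j<k}(x_j-x_k)^2=\prod_{n=1}^Nw_{n-1}^{2(N-n+1)} .
\]
With the aid of (\ref{eq:paramN}) and (\ref{eq:det}) this becomes
\begin{equation}\label{eq:hankel}
\prod_{k=1}^N\gamma_k\prod_{1\leq j<k\leq N}\sin^2(\theta_k-\theta_j)=\prod_{n=1}^N\frac{S_n^{N-n+1}\sin^{2n-2}\varphi_n}{(1+S_{n+1})^{N+n-1}}\,.
\end{equation}

Now consider
\[
\Phi:=\sum_{k=1}^N(\gamma_k-\ln\gamma_k)-2\sum_{0\leq j<k\leq N}\omega_j\omega_k\ln\sin(\theta_k-\theta_j)-2\eta\sum_{k=1}^N\theta_k .
\]
By (\ref{eq:det}) and (\ref{eq:hankel}),
\begin{align*}
\Phi={}&S_1-N\ln S_1+\sum_{n=1}^{N-1}\big[(N-n+g_n^0)\ln(1+S_{n+1})-(N-n)\ln S_{n+1}\big]\\
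&-2\sum_{n=1}^N\big[(L+n)\ln\sin\varphi_n+\eta\varphi_n\big].
\end{align*}
Substituting (\ref{eq:Sg}) one finds that $\Phi-\Phi(\mu_N^0)=\cC_N\geq0$. So $\mu_N^0$ minimizes $\Phi$, and the gradient of $\Phi$ with respect to $(\gamma,\theta)$ vanishes there. In particular, the weights of $\mu_N^0$ equal $1$. Subtracting from each term in the definition of $\Phi$ its first order Taylor polynomial at $\mu_N^0$, we obtain $\Phi-\Phi(\mu_N^0)=\cE_N$.
\end{proof}

To let $N\to\infty$ we relabel the last $\lfloor N/2\rfloor$ atoms by negative indices,
\[
\theta_{-k}:=\theta_{N+1-k}-\pi,\qquad\gamma_{-k}:=\gamma_{N+1-k},
\]
and do the same with $\theta_k^0$. Because $D(\pi-a,\pi-b)=D(a,b)$, the expression $\cE_N$ keeps its form in the new labels. Observe that
\begin{equation}\label{eq:DG}
D(a_N,b_N)\to G(a/b)\qquad\text{if }Na_N\to a>0\text{ and }Nb_N\to b>0 .
\end{equation}

\begin{lemma}\label{lem:trunc}
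Let $\mu$ come from an admissible pair $(g,t)$. Let $\mu_N$ be the measure (\ref{eq:muN}) with parameters $g_0=1$, $g_1,\dots,g_{N-1}$, $t_1,\dots,t_N$. Then $\mu_N\to\mu$ weakly, with uniformly bounded supports. For each $k\in\Z_*$, the data of $\mu_N$ satisfy $N\theta_k^{(N)}\to\rho_k$ and $\gamma_k^{(N)}\to\gamma_k$.
\end{lemma}

\begin{proof}
By (\ref{eq:paramN}) and (\ref{eq:Sg}), each coefficient of $\mu_N$, including $w_0$, tends to its value in (\ref{eq:param}). The coefficients with index $n$ are $O(1/n)$ uniformly in $N$. So the Jacobi matrices, extended by zeros, converge to $J$ in norm. The nonzero eigenvalues of $J$ are simple and isolated. Hence the $k$-th largest and the $k$-th smallest eigenvalues converge, and so do their spectral projections.
\end{proof}

\section{The sum rule}

\begin{theorem}\label{thm:sum}
Let $L>-1$ and $\eta\in\R$. Relations (\ref{eq:param}) define a bijection between the pairs with $\cC(g,t)<\infty$ and the measures with $\cE(\mu)<\infty$. Under this bijection,
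\[
\cC(g,t)=\cE(\mu).
\]
\end{theorem}

The proof requires a semicontinuity property of $\cC$.

\begin{lemma}\label{lem:lsc}
Let $\mu^{(m)}\to\mu$ weakly, with supports in a fixed bounded set, and let $c<\infty$. Assume one of the following:

(a) $\mu^{(m)}$ has $N_m$ atoms, $N_m\to\infty$, and $\limsup_m\cC_{N_m}\leq c$;

(b) $\mu^{(m)}$ come from pairs with $\limsup_m\cC\leq c$.

\noindent Then $\mu$ comes from a pair with $\cC\leq c$.
\end{lemma}

\begin{proof}
All terms of $\cC_N$ and $\cC$ are nonnegative, and $A_{n,l}\geq A_{n,1}$ for $l\geq1$. So for each $n$ the parameters $g_n^{(m)}$, $t_n^{(m)}$ stay in compact subsets of $(0,\infty)$ and $\R$, respectively. In case (a) we also have $g_0^{(m)}\to1$. Along a diagonal subsequence the parameters converge to a pair $(g,t)$. The recurrence coefficients converge to those of $\mu$, so (\ref{eq:paramN}) or (\ref{eq:param}) gives (\ref{eq:param}) in the limit. Fatou's lemma, together with the monotone convergence of $A_{n,l}$ in case (a), yields $\cC(g,t)\leq c$.
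\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
First, suppose $\cC(g,t)<\infty$ and take $\mu_N$ from Lemma~\ref{lem:trunc}. Then $\cE_N=\cC_N\leq\cC(g,t)$. By that lemma, applied to $(g,t)$ and to $(g^0,t^0)$, and by (\ref{eq:DG}), each term of $\cE_N$ tends to the corresponding term of $\cE(\mu)$. Fatou's lemma gives
\begin{equation}\label{eq:EleC}
\cE(\mu)\leq\cC(g,t).
\end{equation}
It now suffices to prove the following claim: every $\mu$ with $\cE(\mu)<\infty$ comes from a pair with $\cC\leq\cE(\mu)$. Indeed, the claim, (\ref{eq:EleC}) and the uniqueness statement of Lemma~\ref{lem:adm} imply the theorem. Put $u_k:=\rho_k-\rho_k^0$.

Second, we prove the claim when $u_k=0$ and $\gamma_k=1$ for $|k|>K$. Let $\mu_N$ be the measure with angles $\theta_k=\theta_k^0+u_k/N$ and weights $\gamma_k$. By Lemma~\ref{lem:trunc}, $N\theta_k\to\rho_k$ for each $k$, so the angles are correctly ordered for large $N$. The measure $\mu_N$ differs from $\mu_N^0$ in at most $2K$ atoms, whence $\mu_N\to\mu$ weakly.

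We show that $\cE_N\to\cE(\mu)$. Each term converges, and only terms with at least one index $j$ in $[-K,K]$ are nonzero. Let $R$ bound $N|\theta_j|$ and $N|\theta_j^0|$ for these $j$. If $|k|>K$ and $N|\sin\theta_k^0|\geq2R$, the integral formula for $D$ bounds the term with indices $j$, $k$ by a constant times $(N\sin\theta_k^0)^{-2}$. These numbers are the masses of the atoms of $\mu_N^0$. They tend to $(\rho_k^0)^{-2}$, and their sum tends to $\mu^0(\R)=\sum_k(\rho_k^0)^{-2}$. Therefore
\[
\lim_{K'\to\infty}\,\limsup_{N\to\infty}\sum_{|k|>K'}(N\sin\theta_k^0)^{-2}=0 .
\]
In particular, the bound applies to all $|k|>K'$ once $K'$ and $N$ are large, and the tails of $\cE_N$ are uniformly small. Thus $\cC_N=\cE_N\to\cE(\mu)$, and Lemma~\ref{lem:lsc}(a) applies.

Third, let $\cE(\mu)<\infty$ be arbitrary. For $m\geq2$ put
\[
\chi_k:=(\ln m)^{-3/4}\max\{0,\,\ln m-\ln(1+|k|)\},\qquad k\in\Z .
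\]
This sequence is finitely supported, and $\chi_k\to\infty$ for fixed $k$ as $m\to\infty$. One has $\sum_{l\geq1}l^{-2}\ln^2(1+l/a)\leq C/a$ for $a\geq1$. Use this with $a=1+|j|$, $l=|k|-|j|$, and sum over $|j|<m$. It follows that the quotients $s_{jk}:=(\chi_k-\chi_j)/(\rho_k^0-\rho_j^0)$ satisfy
\begin{equation}\label{eq:cap}
\sum_{j<k}s_{jk}^{\,2}=O\big((\ln m)^{-1/2}\big).
\end{equation}
Define
\[
u_k^{(m)}:=\max\{-\chi_k,\min\{u_k,\chi_k\}\},\qquad\rho_k^{(m)}:=\rho_k^0+u_k^{(m)} .
\]
Let $\gamma_k^{(m)}:=\gamma_k$ for $|k|\leq m$ and $\gamma_k^{(m)}:=1$ otherwise. An increment of a maximum or a minimum of two sequences lies between their increments. Hence
\[
\frac{\rho_k^{(m)}-\rho_j^{(m)}}{\rho_k^0-\rho_j^0}\quad\text{lies in the convex hull of}\quad\frac{\rho_k-\rho_j}{\rho_k^0-\rho_j^0}\,,\ \ 1+s_{jk},\ \ 1-s_{jk}.
\]
For large $m$ these three numbers are positive, and $\rho_0^{(m)}=0$. So the new data define a measure $\mu^{(m)}$ of the form (\ref{eq:form}). Since $G$ is convex and nonnegative,
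\[
\cE(\mu^{(m)})\leq\cE(\mu)+2\sum_{j<k}\omega_j\omega_k\big[G(1+s_{jk})+G(1-s_{jk})\big]=\cE(\mu)+o(1)
\]
by (\ref{eq:cap}). The point $\rho_k^{(m)}$ lies between $\rho_k^0$ and $\rho_k$, and equals $\rho_k$ for large $m$. Also $\gamma_k\to1$ and $\rho_k/\rho_k^0\to1$, because $\cE(\mu)<\infty$. By dominated convergence, $\mu^{(m)}\to\mu$ weakly. The second step applies to each $\mu^{(m)}$, and Lemma~\ref{lem:lsc}(b) proves the claim.
\end{proof}

\begin{remark}
The matrix $\tilde J_L$ of \cite{Ikebe,SS}, whose eigenvalues are the reciprocal zeros of $\partial_\rho F_L$, is given by the admissible pair $g_1=L+1$, $t_1=0$ and $g_n=2L+2n-1$, $t_n=\eta/(L+n-1)$ for $n\geq2$. So $0$ is not its eigenvalue, as was conjectured in \cite[Remark 17]{SS}. For $L>0$, this pair differs from that of $J_{L-1}$ only at $n=1$. Theorem~\ref{thm:sum}, with $L-1$ in place of $L$, therefore evaluates the energy of the zeros of $\partial_\rho F_L$ relative to those of $F_{L-1}$:
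\[
\cE=(2L+1)\ln\frac{2L+1}{L+1}-L+2\eta\arctan\frac\eta L-L\ln\Big(1+\frac{\eta^2}{L^2}\Big).
\]
The weights here are $\gamma_k=\rho_k^2/(\rho_k^2-2\eta\rho_k-L(L+1))$, by the same remark in \cite{SS}.
\end{remark}

\section{A characterization of the measure of orthogonality}

\subsection{The statement and some spaces of sequences}

Let $\fh$ be the space of real sequences with $\sum_nna_n^2<\infty$, and let
\[
\fk:=\big\{\{a_n+a_{n+1}\};\ a\in\fh\big\}\subset\fh .
\]
In other words, $c\in\fk$ if and only if the series $\sum_m(-1)^mc_m$ converges and
\[
\sum_{n=1}^\infty n\,\Big(\sum_{m=n}^\infty(-1)^mc_m\Big)^{2}<\infty .
\]

\begin{theorem}\label{thm:gem}
Let $L$ and $\eta$ be arbitrary real numbers. The following conditions on a measure $\mu$ and its Jacobi matrix (\ref{eq:J}) are equivalent.

(i) Both sequences
\[
nw_n-\frac12+\frac{L+1}{2n}\qquad\text{and}\qquad n\lambda_n+\frac\eta n
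\]
belong to $\fk$.

(ii) A positive multiple of $\mu$ has the form (\ref{eq:form}), with
\begin{equation}\label{eq:spec}
\sum_{k\in\Z_*}(\gamma_k-1)^2<\infty,\qquad\sum_{\substack{j,k\in\Z_*\\ j\neq k}}\frac{(u_j-u_k)^2}{(j-k)^2}<\infty,
\end{equation}
where $u_k=\rho_k-\pi k-(\pi L/2)\sgn k-\eta\ln|k|$.
\end{theorem}

With $\eta$ fixed, let $\cJ_L$ and $\cS_L$ denote the sets of measures satisfying (i) and (ii), respectively. For the proof we need one more space. Let $\fl$ consist of the sequences $c$ for which $\{\sum_{m\geq n}|c_m|\}\in\fh$. Clearly $\fl\subset\fk$. All three spaces are invariant under shifts and under changes of finitely many terms. Elements of $\fh$ are $O(n^{-1/2})$. Note also that $\{n^{-2}\}\in\fk$, by the alternating series estimate.

\begin{lemma}\label{lem:seq}
If $a,b\in\fh$, then every sequence of order $O(|a_nb_n|+|a_n|/n+n^{-5/2})$ belongs to $\fl$.
\end{lemma}

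\begin{proof}
The tails $r_n=\sum_{m\geq n}|a_mb_m|$ are $O(1/n)$, and $\sum_nr_n=\sum_mm|a_mb_m|<\infty$. Hence $r\in\fh$. Next, by the Schwarz inequality,
\[
\sum_nn\Big(\sum_{m\geq n}\frac{|a_m|}{m}\Big)^2\leq2\sum_n\sum_{m\geq n}a_m^2=2\sum_mma_m^2 .
\]
The term $n^{-5/2}$ is obvious.
\end{proof}

\subsection{The case $L>-1$}

\begin{proof}[Proof of Theorem~\ref{thm:gem} for $L>-1$]
For numbers $s_i>-1$, the series $\sum_iG(1+s_i)$ converges if and only if $\sum_is_i^2$ does. The finiteness of the second sum in (\ref{eq:spec}) is not affected by adding to $u$ a constant or an $\ell^2$ sequence, nor by admitting the index $0$. In view of (\ref{eq:zeros}), condition (ii) thus says that a multiple of $\mu$ has finite $\cE$. By Theorem~\ref{thm:sum}, it remains to show that (i) holds if and only if $J$ is given by a pair with $\cC<\infty$.

The sequences in (i) for $J_L$ have the form $cn^{-2}+O(n^{-3})$. So (i) means that $n(w_n-w_n^0)$ and $n(\lambda_n-\lambda_n^0)$ belong to $\fk$.

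Consider a pair for which $\epsilon_n:=g_n^0/g_n-1$ and $\tau_n:=t_n-t_n^0$ belong to $\fh$, cf. (\ref{eq:Cfinite}). Expanding (\ref{eq:param}) and using Lemma~\ref{lem:seq} we get
\begin{equation}\label{eq:lin}
n(w_n-w_n^0)\equiv\frac{\epsilon_n+\epsilon_{n+1}}4\,,\qquad n(\lambda_n-\lambda_n^0)\equiv-\frac{\tau_n+\tau_{n+1}}2\qquad\text{modulo }\fl .
\end{equation}
Hence (i) holds.

Conversely, assume (i). Choose $\epsilon,\tau\in\fh$ with $\epsilon_n>-1$ so that (\ref{eq:lin}) holds for the given $J$. They define a pair $(\hat g,\hat t)$, with a matrix $\hat J$, maps $\hat T_n$ and an orbit $\hat\zeta_n$. Since (\ref{eq:lin}) holds for $\hat J$ as well, the sequence
\[
e_n:=n\,|w_{n-1}-\hat w_{n-1}|+n\,|\lambda_n-\hat\lambda_n|
\]
belongs to $\fl$. We have
\[
T_n(\hat\zeta_n)=\frac{w_{n-1}^2}{\hat w_{n-1}^2}\;\hat T_n(\hat\zeta_n+\hat\lambda_n-\lambda_n).
\]
The translation moves $\hat\zeta_n$ by a hyperbolic distance of at most $\hat g_n|\lambda_n-\hat\lambda_n|$. The dilation moves $\hat\zeta_{n-1}$ by at most $2(1+\hat t_n^{\,2})^{1/2}|\ln(w_{n-1}/\hat w_{n-1})|$. Thus $d(T_n\hat\zeta_n,\hat\zeta_{n-1})\leq Ce_n$.

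Since the maps $T_n$ are isometries, the limits $\zeta_n:=\lim_{m\to\infty}T_{n+1}\cdots T_m\hat\zeta_m$ exist. They form an orbit for $J$, and $d(\zeta_n,\hat\zeta_n)\leq C\sum_{m>n}e_m$. The last sequence is in $\fh$. So the pair $(g,t)$ of this orbit has $\ln(g_n/\hat g_n)$ and $t_n-\hat t_n$ in $\fh$, and $\cC(g,t)<\infty$ by (\ref{eq:Cfinite}).
\end{proof}

\subsection{The remaining values of $L$}

\begin{lemma}\label{lem:atom}
Let $L\in\R$, $\mu\in\cJ_L$ and $\xi\neq0$. If $\xi$ is not an atom of $\mu$, then $\mu+c\,\delta_\xi\in\cJ_{L-1}$ for all $c>0$. If $\xi$ is an atom of $\mu$, then the measure obtained by deleting it belongs to $\cJ_{L+1}$.
\end{lemma}

\begin{proof}
In both cases the new measure is $\tilde\mu=\mu+c\,\delta_\xi$. Let $v_n$ be the value at $\xi$ of the orthonormal polynomial of $\mu$ of degree $n-1$, and put $K_n:=1+c\sum_{m\leq n}v_m^2$. The standard formulas for the addition of a mass point (double commutation, see \cite{GT}) read
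\begin{equation}\label{eq:uvarov}
\tilde w_n=w_n\frac{\sqrt{K_{n-1}K_{n+1}}}{K_n}\,,\qquad\tilde\lambda_n=\lambda_n+\sigma_n-\sigma_{n-1},\qquad\sigma_n=\frac{c\,w_nv_nv_{n+1}}{K_n}\,.
\end{equation}
By (i), $w_n=O(n^{-1})$ and $\lambda_n=O(n^{-3/2})$. Below, $n$ is large and $\simeq$ denotes equality up to $O(n^{-7/2})$.

In the first case put $y_n:=w_nv_{n+1}/v_n$. Then $1/y_n$ is the last diagonal entry of $(\xi-J_{[n]})^{-1}$, where $J_{[n]}$ is the $n\times n$ truncation of $J$. It is bounded, because $J$ is compact and $\xi$ is not in its spectrum. From $y_n=\xi-\lambda_n-w_{n-1}^2/y_{n-1}$ we get, successively,
\[
y_n\simeq\xi-\lambda_n-\frac{w_{n-1}^2}{\xi}\,,\qquad\frac{K_n}{c\,v_n^2}\simeq1+\frac{w_{n-1}^2}{\xi^2}\,,\qquad\sigma_n\simeq\xi-\lambda_n-\frac{2w_{n-1}^2}{\xi}\,.
\]

In the second case $c=-1/\sum_mv_m^2$ and $K_n=|c|\sum_{m>n}v_m^2$. Put $y_n:=w_{n-1}v_{n-1}/v_n$. Then $1/y_n$ is the first diagonal entry of $(\xi-J^{(n)})^{-1}$, and so it is bounded. From $y_n=\xi-\lambda_n-w_n^2/y_{n+1}$ we get
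\[
y_n\simeq\xi-\lambda_n-\frac{w_n^2}{\xi}\,,\qquad\frac{K_n}{|c|\,v_{n+1}^2}\simeq1+\frac{w_{n+1}^2}{\xi^2}\,,\qquad\sigma_n\simeq-\xi+\lambda_{n+1}+\frac{2w_{n+1}^2}{\xi}\,.
\]

Insert these expansions in (\ref{eq:uvarov}), with the lower sign referring to the first case. Up to $O(n^{-7/2})$, the difference $\tilde\lambda_n-\lambda_{n\pm1}$ is a constant multiple of a shift of $w_{n+1}^2-w_n^2$. Up to $O(n^{-3})$, the quantity $\tilde w_n/w_{n\pm1}-1$ is a fixed linear combination of shifts of $\lambda_n$ and $w_n^2$. By (i), there are $a,b\in\fh$ such that
\[
w_n^2=\frac1{4n^2}-\frac{L+1}{2n^3}+O\Big(\frac1{n^4}+\frac{|a_n|}{n^2}\Big),\qquad\lambda_n=-\frac\eta{n^2}+\frac{b_n}n\,.
\]
By Lemma~\ref{lem:seq}, the sequences $\lambda_n$, $w_n^2$ and $n(w_{n+1}^2-w_n^2)$ lie in $\fk$. Hence so do $n(\tilde w_n-w_{n\pm1})$ and $n(\tilde\lambda_n-\lambda_{n\pm1})$. Finally, by the same lemma, $w_{n\pm1}$ and $\lambda_{n\pm1}$ satisfy (i) with $L\pm1$ in place of $L$.
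\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gem} for $L\leq-1$]
By induction we may assume $\cJ_{L+1}=\cS_{L+1}$. A measure $\mu$ in $\cJ_L$ or $\cS_L$ has a largest atom, and it is positive. For $\cJ_L$ this is seen as in Lemma~\ref{lem:adm}. Let $\mu'$ be obtained by deleting this atom. By Lemma~\ref{lem:atom}, $\mu\in\cJ_L$ if and only if $\mu'\in\cJ_{L+1}$.

The deletion shifts the labels of the positive nodes by one. The sequence $u'$ formed for $\mu'$ and $L+1$ is therefore
\[
u_k'=u_{k+1}+\frac\pi2+O\Big(\frac1k\Big)\quad(k>0),\qquad u_k'=u_k+\frac\pi2\quad(k<0).
\]
So $\mu\in\cS_L$ if and only if $\mu'\in\cS_{L+1}$, and the theorem follows.
\end{proof}

\section{Polynomials associated with perturbed Coulomb wave functions}

\subsection{The equation and its Weyl function}

Let again $L>-1$, and put $\cH:=L^2((0,1),\dd r/r)$. We consider real functions $p$, $q$ for which
\[
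\cD_L(p,q):=\|rp-L-1\|_\cH^2+\|rq-\eta\|_\cH^2<\infty .
\]
This is the last line of (\ref{eq:main}). Equation (\ref{eq:wave}) is understood as the Dirac system
\begin{equation}\label{eq:dirac}
\psi_1'=p\,\psi_1+\rho\,\psi_2,\qquad\psi_2'=(2q-\rho)\psi_1-p\,\psi_2,
\end{equation}
with $\psi=\psi_1$. The ratio $h=\psi_2/\psi_1$ obeys
\begin{equation}\label{eq:ric}
h'=2q-2ph-\rho\,(1+h^2).
\end{equation}

\begin{lemma}\label{lem:ode}
Let $c>0$ and $a,b\in\cH$. The equation $ry'+(c+a)y=b$ has exactly one bounded solution on $(0,1]$. This solution, as well as every solution of $ry'-(c+a)y=b$, belongs to $\cH$ and tends to $0$ as $r\to0$.
\end{lemma}

\begin{proof}
For $0<s\leq r\leq1$, the Schwarz inequality gives
\[
\Big|\exp\Big(-\int_s^r(c+a)\frac{\dd u}u\Big)\Big|\leq e^{\|a\|_\cH^2/(2c)}\,(s/r)^{c/2}.
\]
Use variation of constants, starting from $0$ for the first equation and from $1$ for the second. In the variable $\ln r$, the solution is dominated by the convolution of $|b|$ with an exponentially decaying kernel, plus $Cr^{c/2}$ in the second case. This gives the stated properties. The nonzero homogeneous solutions of the first equation are unbounded.
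\end{proof}

Put $K(r,s):=\exp(-2\int_s^rp)$, so that $K(r,s)\leq C(s/r)^{L+1}$ for $s\leq r$. For $\rho=0$, equation (\ref{eq:ric}) has the bounded solution $t(r)$, and for general $\rho$ we solve the integral equation for $h$ in
\begin{equation}\label{eq:int}
t(r)=2\int_0^rK(r,s)q(s)\,\dd s,\qquad h(r)=t(r)-\rho\int_0^rK(r,s)\big(1+h(s)^2\big)\,\dd s .
\end{equation}
If $|\rho|r_0$ is smaller than a constant depending only on $L$, $\eta$ and a bound for $\cD_L$, the equation is a contraction in the ball $\sup_{(0,r_0]}|h-t|\leq1$. Its solution is the only solution of (\ref{eq:ric}) bounded near $0$. Indeed, the difference of two such solutions solves a homogeneous equation of the first type in Lemma~\ref{lem:ode}.

Continuing by (\ref{eq:dirac}), we obtain a function $h(r,\rho)$, meromorphic in $\rho\in\mathbb{C}$ and regular at $\rho=0$. The poles of $h(1,\cdot)$ are the \emph{eigenvalues} of the problem with $\psi_1(1)=0$. We call the residues the \emph{norming constants}. In the Coulomb case, $h(1,\rho)=\partial_\rho\phi_L(\eta,\rho)/\phi_L(\eta,\rho)$.

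\begin{theorem}\label{thm:wave}
Let $L>-1$ and $\eta\in\R$. If $\cD_L(p,q)<\infty$, there is exactly one pair $(g,t)$ with $\cC(g,t)<\infty$ whose measure (\ref{eq:form}) satisfies
\begin{equation}\label{eq:ML}
h(1,\rho)=t_1+\sum_{k\in\Z_*}\gamma_k\Big(\frac1{\rho-\rho_k}+\frac1{\rho_k}\Big).
\end{equation}
The map $(p,q)\mapsto(g,t)$ is a bijection onto the set of pairs with $\cC<\infty$, and
\[
\cD_L(p,q)=\cC(g,t)=\cE(\mu).
\]
\end{theorem}

\subsection{The Darboux transformation and the proof}

The main tool is a Darboux transformation at $\rho=0$, as in Crum's construction \cite{Crum}. It raises $L$ by one and removes exactly one term of $\cC$.

\begin{proposition}\label{prop:darboux}
There is a map $(p,q)\mapsto(g_1,t_1,\tilde p,\tilde q)$ of the set $\{\cD_L<\infty\}$ onto $(0,\infty)\times\R\times\{\cD_{L+1}<\infty\}$ such that
\begin{equation}\label{eq:step}
\cD_L(p,q)=g_1^0\,G(g_1/g_1^0)+B_1(t_1)+\cD_{L+1}(\tilde p,\tilde q).
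\end{equation}
Moreover, if $\tilde h$ belongs to $(\tilde p,\tilde q)$, then for small $\rho\neq0$,
\begin{equation}\label{eq:hstep}
h(1,\rho)=t_1-\frac{1+t_1^2}{t_1+g_1/\rho+\tilde h(1,\rho)}\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\ell=L+1$, so that $g_1^0=2\ell+1$ and $t_1^0=\eta/\ell$. Let $t(r)$ be the function from (\ref{eq:int}). The difference $\tau=t-t_1^0$ solves
\[
r\tau'+2rp\,\tau=2(rq-\eta)-2t_1^0(rp-\ell).
\]
By Lemma~\ref{lem:ode}, $\tau\in\cH$ and $\tau(0+)=0$. Hence $rt'\in\cH$. Put
\[
\kappa:=\frac{t'}{1+t^2}\,,\qquad P:=p+t\kappa,\qquad\tilde q:=q-\kappa .
\]
Then $\cD_L(P,\tilde q)<\infty$. From $(1+t^2)\kappa=2(q-pt)$ we get
\begin{equation}\label{eq:refl}
P^2+\tilde q^2=p^2+q^2,\qquad t'=2Pt-2\tilde q .
\end{equation}
Let $y$ be the bounded solution of $ry'+(1+2rP)y=1$. It is positive by variation of constants. By Lemma~\ref{lem:ode}, $y-1/g_1^0$ is in $\cH$ and vanishes at $0$. Define
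\[
g:=\frac1{ry}\,,\qquad\tilde p:=g-P,\qquad g_1:=g(1),\qquad t_1:=t(1).
\]
Then $rg-g_1^0\in\cH$, $\cD_{L+1}(\tilde p,\tilde q)<\infty$, and $g'=2Pg-g^2=(P-\tilde p)g$. This equation and (\ref{eq:refl}) imply
\begin{align*}
r\Big[\Big(p-\frac\ell r\Big)^2+\Big(q-\frac\eta r\Big)^2-\Big(P-\frac\ell r\Big)^2-\Big(\tilde q-\frac\eta r\Big)^2\Big]&=2\kappa(\ell t-\eta)=\frac{\dd}{\dd r}B_1(t),\\
r\Big[\Big(P-\frac\ell r\Big)^2-\Big(\tilde p-\frac{\ell+1}r\Big)^2\Big]=(rg-g_1^0)\Big(\frac{g'}g+\frac1r\Big)&=\frac{\dd}{\dd r}\,g_1^0\,G\Big(\frac{rg}{g_1^0}\Big).
\end{align*}
Adding and integrating over $(0,1)$ we obtain (\ref{eq:step}). The boundary terms at $0$ vanish.

Next, put $Y:=t+g/\rho+\tilde h$. For small $\rho$ it is bounded away from zero on $(0,1]$. The equations for $t$, $g$ and $\tilde h$ give
\[
Y'=2PY-\rho\big(1+(Y-t)^2\big).
\]
Hence $f:=-(1+t^2)/Y$ satisfies $f'=-2pf-\rho\,(1+(t+f)^2)$. So $t+f$ is a bounded solution of (\ref{eq:ric}), which proves (\ref{eq:hstep}).

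To see that the map is onto, let $g_1$, $t_1$, $\tilde p$, $\tilde q$ be given. Solve
\[
ry'-(2r\tilde p-1)y=-1,\qquad y(1)=1/g_1 .
\]
The solution is positive on $(0,1]$. Put $g=1/(ry)$ and $P=g-\tilde p$. Then solve $t'=2Pt-2\tilde q$ with $t(1)=t_1$, and put $p=P-t\kappa$, $q=\tilde q+\kappa$, where $\kappa=t'/(1+t^2)$. The second part of Lemma~\ref{lem:ode} applies to $y-1/g_1^0$ and to $t-t_1^0$. It shows that $y$ and $t$ are bounded and that $\cD_L(p,q)<\infty$. One checks that $t'=2q-2pt$ and $ry'+(1+2rP)y=1$. So the above construction, applied to $(p,q)$, returns the given data.
\end{proof}

We also use the inverse theorem of de Branges \cite{dB}, \cite[Theorem 5.1]{Remling}. Put $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A canonical system is an equation $\dd z/\dd s=-\rho\,\Omega H(s)z$ on a half-line $s\geq0$. The matrix $H\geq0$ is real, locally integrable and nonzero almost everywhere, and $\int\operatorname{tr}H=\infty$. The Weyl function of the system is $z_1(0)/z_2(0)$, where $z$ is a nontrivial solution with $\int z^*Hz<\infty$. The theorem states that every analytic self-map of the upper half-plane is the Weyl function of a canonical system, and that this system is unique up to a change of the variable $s$.

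\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Raising $L$ by one shifts the indices of $g_n^0$ and $B_n$ by one. Iterating Proposition~\ref{prop:darboux}, we therefore obtain a pair $(g,t)$ with
\begin{equation}\label{eq:CleD}
\cC(g,t)\leq\cD_L(p,q).
\end{equation}
We also obtain functions $h_1=h(1,\cdot),h_2,\dots$, regular at $0$, which satisfy
\[
h_n=t_n-\frac{1+t_n^2}{t_n+g_n/\rho+h_{n+1}}\,.
\]
By (\ref{eq:cf}) and (\ref{eq:param}), the functions $h_n^*(\rho):=t_n+g_{n-1}f_n(1/\rho)$ are regular at $0$ and satisfy the same recurrence. It follows that $h_n-h_n^*=O(\rho^2)\,(h_{n+1}-h_{n+1}^*)$ for every $n$. Hence $h_1=h_1^*$, and this is (\ref{eq:ML}). The pair is determined by (\ref{eq:ML}), by Lemma~\ref{lem:adm}.

Let us show that $h(1,\cdot)$ determines $(p,q)$. By (\ref{eq:ML}), $1/h(1,\cdot)$ maps the upper half-plane to itself. The same is true of $1/h(r_0,\cdot)$ for $0<r_0<1$, as one sees by considering the potentials $r_0p(r_0r)$ and $r_0q(r_0r)$. Let $U(r)$ be the fundamental matrix of (\ref{eq:dirac}) for $\rho=0$ with $U(1)=I$. It is lower triangular, with positive diagonal and determinant $1$. The substitution $(\psi_1,\psi_2)^T=Uz$, $s=1-r$, turns (\ref{eq:dirac}) into a canonical system on $[0,1-r_0]$ with $H=U^TU$.

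For the solution corresponding to $h$, the ratio $z_1/z_2$ at $s=1-r_0$ is a self-map of the upper half-plane. So it is the Weyl function of some canonical system. Appending that system to ours, we get a system with Weyl function $1/h(1,\cdot)$. By de Branges' theorem, $h(1,\cdot)$ thus determines $H$ on $[0,1-r_0]$ up to a change of variable. The variable itself is determined too, since $\det H=1$ and $\int\sqrt{\det H}\,\dd s$ is invariant under such changes. Now $H$ determines the triangular matrix $U$, and $U'U^{-1}$ gives $p$ and $q$ on $(r_0,1)$. As $r_0$ is arbitrary, the map $(p,q)\mapsto(g,t)$ is injective.

Finally, let a pair with $\cC(g,t)<\infty$ be given, and form $h_1^*$ as above. Start from the potentials $(L+N+1)/r$ and $\eta/r$, for which $\cD_{L+N}=0$, and use the surjectivity in Proposition~\ref{prop:darboux} $N$ times. This yields $(p^N,q^N)$ whose first $N$ parameters are the given ones. Therefore
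\[
\cD_L(p^N,q^N)\leq\cC(g,t),\qquad h^N(1,\rho)-h_1^*(\rho)=O(\rho^{2N}).
\]
Along a subsequence, $rp^N-L-1$ and $rq^N-\eta$ converge weakly in $\cH$. The limit potentials $(p,q)$ satisfy
\begin{equation}\label{eq:DleC}
\cD_L(p,q)\leq\cC(g,t).
\end{equation}
The kernels $K^N(r,s)$ converge pointwise to $K(r,s)$, under a common bound $C(s/r)^{L+1}$. For fixed $r$ they thus converge in $\cH$ and in $L^1(\dd s/s)$. So $t^N(r)\to t(r)$ pointwise and boundedly. By dominated convergence, the same holds for each Picard iterate of (\ref{eq:int}). The contraction is uniform in $N$ for small $\rho$. Hence $h^N(1,\rho)\to h(1,\rho)$ boundedly on a disk around $0$, and the Taylor coefficients converge.

We conclude that $h(1,\cdot)=h_1^*$, so $(p,q)$ is mapped to $(g,t)$. The map is therefore bijective, and (\ref{eq:CleD}) and (\ref{eq:DleC}) give $\cD_L=\cC$. The equality $\cC=\cE$ is Theorem~\ref{thm:sum}.
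\end{proof}

Theorems~\ref{thm:sum} and~\ref{thm:wave}, together with the first paragraph of the proof of Theorem~\ref{thm:gem}, solve the inverse spectral problem.

\begin{corollary}\label{cor:inverse}
Let $L>-1$ and $\eta\in\R$. Numbers $\rho_k$ and $\gamma_k>0$, $k\in\Z_*$, with the $\rho_k$ ordered as in (\ref{eq:form}), are the eigenvalues and norming constants of a system (\ref{eq:dirac}) with $\cD_L(p,q)<\infty$ if and only if they satisfy (\ref{eq:spec}). The system is then unique.
\end{corollary}

\begin{remark}
The orthogonal polynomials of $\mu$ are the denominators of the convergents of the continued fraction for $h(1,\rho)$, in the variable $1/\rho$. They are thus related to equation (\ref{eq:wave}) as the Lommel polynomials are to Bessel's equation. For $L>-1$, Theorems~\ref{thm:gem} and~\ref{thm:wave} show that the polynomials arising in this way from potentials with $\cD_L<\infty$ are exactly those whose recurrence coefficients satisfy condition (i) of Theorem~\ref{thm:gem}.
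\end{remark}

\end{document}
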